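\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\theoremstyle{remark}
\newtheorem{subrems}[equation]{Remarks}
\numberwithin{equation}{thm}

\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\Dqc}{\D_{\mathsf{qc}}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\CO}{\mathcal O}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\OY}{\mathcal O_Y}
\newcommand{\OZ}{\mathcal O_Z}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\fc}{\mathsf C_f}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\xot}{\xleftarrow}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\ctr}[2]{\langle #1,\,#2\rangle}
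\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The fundamental class and Verdier's isomorphism]
{A short proof that the fundamental class\\ inverts Verdier's isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grothendieck duality, fundamental class, regular immersion,
projection formula.}
\subjclass[2020]{Primary: 14F08, 14F10. Secondary: 13D03}

\begin{abstract}
Let $f\colon X\to Z$ be a separated, essentially smooth map of noetherian
schemes, of relative dimension $d$. Lipman and Neeman proved that the map
$\Omega^d_f[d]\otimes f^*\to f^!$ induced by the fundamental class of $f$ is
inverse to Verdier's isomorphism. We give a short proof, for unbounded
complexes and with their signs. Both maps are read off from a single global
section on $X\times_ZX$, which the projection formula supplies.
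\end{abstract}

\maketitle

\section*{Introduction}
\stepcounter{section}

\begin{cosa}\label{duality}
(The duality theory assumed.)
Write $\D(X)$ for the derived category of $\OX$-modules on a scheme $X$, and
$\Dqc(X)$ for its full subcategory of complexes with quasi-coherent
cohomology. The functors $h_*$, $h^*$, $\otimes$ and $\sHom$ are always
derived. Let $\sE$ be the category of noetherian schemes and separated maps
essentially of finite type.

We take as given the twisted inverse image pseudofunctor $(-)^!$ on $\sE$. It
is constructed for bounded-below complexes in \cite[\S4.8]{L1} and
\cite[\S5]{Nk}. For maps of finite tor-dimension it extends to all of $\Dqc$,
see \cite[\S\S5.7--5.9]{AJL1} or \cite{N1}. From these sources we need three
facts about an $\sE$-map $h\colon V\to W$ of finite tor-dimension.

\smallskip
(i) If $h$ is proper, then $h^!$ is right adjoint to
$h_*\colon\Dqc(V)\to\Dqc(W)$. We denote the counit by
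$t_F\colon h_*h^!F\to F$.

(ii) There is a functorial isomorphism
\[
\chi_h(F)\colon h^!\CO_W\otimes h^*F\iso h^!F\qquad(F\in\Dqc(W)).
\]
For proper $h$ it is defined by the equation
\begin{equation}\label{chi}
t_F\circ h_*\chi_h(F)\circ\pi=t_{\CO_W}\otimes 1_F,
\end{equation}
where $\pi\colon h_*h^!\CO_W\otimes F\iso h_*(h^!\CO_W\otimes h^*F)$ is the
projection isomorphism.

(iii) Let $w\colon W_1\to W$ be a flat $\sE$-map, and let $w_1$, $h_1$ be the
projections from $W_1\times_WV$ to $V$ and $W_1$. There is a base-change
isomorphism $\beta\colon w_1^*h^!\iso h_1^!w^*$.
\end{cosa}

\begin{cosa}
(The comparison theorem and the idea of the proof.)
Let $f\colon X\to Z$ be an $\sE$-map which is \emph{essentially smooth of
relative dimension $d$}: it is flat with geometrically regular fibers, and its
sheaf $\Omega_f$ of differentials has rank $d$. Let
$\delta\colon X\to Y:=X\times_ZX$ be the diagonal. Verdier's argument
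\cite[proof of Theorem~3]{V} gives an isomorphism
\[
v_f(F)\colon f^!F\iso\Omega^d_f[d]\otimes f^*F\qquad(F\in\Dqc(Z)).
\]
The fundamental class $\fc\colon\delta^*\delta_*\OX\to f^!\OZ$ gives a map
$c_f(F)$ in the other direction. The main theorem of Lipman and Neeman
\cite[Theorem~4.5]{LN} says that \emph{these two maps are mutually inverse.}
It is reproved here as Theorem~\ref{main}.

Set $D:=\delta^!\OY$ and $N:=p_2^*f^!\OZ$, with $p_2\colon Y\to X$ the second
projection. Verdier's isomorphism is made from a section
$s\colon\OX\to D\otimes\delta^*N$. By the projection formula, $s$ lifts to a
section $\tilde s\colon\OY\to\delta_*D\otimes N$. Now $\delta_*D$ is the dual
of $\delta_*\OX$, so $\tilde s$ defines a map $\delta_*\OX\to N$. A single
adjunction shows that this is the map whose pullback to $X$ is $\fc$. The
theorem then follows by applying the monoidal functor $\delta^*$.

\begin{subrems}
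(a) The proof in \cite{LN} uses a retraction of $\delta$ to construct
isomorphisms $\delta^*\delta_*E\otimes F\cong\delta^*\delta_*(E\otimes F)$ and
a splitting of the counit $\delta^*\delta_*\to\id$. It establishes coherence
properties of the former \cite[Lemma~2.7, \S2.9]{LN}, and then verifies a
nested sequence of large diagrams. The lift $\tilde s$ makes all of this
unnecessary. The key statement, Proposition~\ref{key}, holds for every regular
closed immersion, whether or not it has a retraction.

(b) We follow the definitions and sign conventions of \cite{LN}, recalled
below, and assume none of its results. Two small steps are adapted from that
paper, and are proved again here: the cancellation of signs in
Lemma~\ref{pairing} (cf.\ \cite[Lemma~4.5.9]{LN}), and the formula
\eqref{zeta} (cf.\ the end of the proof of \cite[Theorem~4.5]{LN}).
\end{subrems}
\end{cosa}

\begin{small}
\begin{cosa}
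(Other related work.)
The weaker assertion that $c_f$ is an isomorphism is in
\cite[Proposition~2.4.2]{AJL2}; for another approach see
\cite[Theorem~3.5]{N2} and the remarks after it. We do not use that assertion.
Nayak and Sastry \cite{NS} compute the traces and residues attached to
Verdier's isomorphism, and rely on \cite{LN} to transfer their formulas to the
fundamental class. Duality for regular immersions goes back to
\cite[III, \S7]{RD}, and is compared in detail with the abstract theory in
\cite{L2}. The categorical material in Section~\ref{prelims} is standard; see
for instance \cite[\S\S3.4--3.5]{L1}, \cite{FHM} and \cite[\S4.2]{CH}.
\end{cosa}
\end{small}

\section{Preliminaries}\label{prelims}

This section fixes notation. Let $\delta\colon X\to Y$ be a closed immersion
of noetherian schemes. Associativity and unit isomorphisms for $\otimes$ are
not displayed.

\begin{cosa}\label{adjunction}
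Let $\eta\colon\id\to\delta_*\delta^*$ and $\eps\colon\delta^*\delta_*\to\id$
be the unit and counit of adjunction. A map $a\colon G\to\delta_*E$ is
determined by its adjoint
\[
a^\dagger:=\eps_E\circ\delta^*a\colon\delta^*G\to E.
\]
One has $(a\circ b)^\dagger=a^\dagger\circ\delta^*b$ and
$(\delta_*k)^\dagger=k\circ\eps$.

Let $m\colon\delta_*E_1\otimes\delta_*E_2\to\delta_*(E_1\otimes E_2)$ be the
usual product map. The functor $\delta^*$ is strong symmetric monoidal, with
structure isomorphism
\[
\big(m\circ(\eta\otimes\eta)\big)^\dagger\colon
\delta^*(G_1\otimes G_2)\iso\delta^*G_1\otimes\delta^*G_2
\]
(see \cite[3.2.4, 3.4.4(b), 3.4.5]{L1}). We treat this isomorphism, and
$\delta^*\OY\cong\OX$, as identifications. The \emph{projection formula}
\cite[3.9.4]{L1} says that for $E\in\Dqc(X)$ and $G\in\Dqc(Y)$ the map
\[
\pi:=m\circ(1\otimes\eta)\colon\delta_*E\otimes G\lto
\delta_*(E\otimes\delta^*G)
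\]
is an isomorphism, as is its mirror image $m\circ(\eta\otimes1)$.

Given $a_i\colon G_i\to\delta_*E_i$, write
$a_i=\delta_*(a_i^\dagger)\circ\eta$. Naturality of $m$ then gives
$(m\circ(a_1\otimes a_2))^\dagger=a_1^\dagger\otimes a_2^\dagger$. In
particular,
\begin{equation}\label{adjoints}
m^\dagger=\eps\otimes\eps,\qquad \pi^\dagger=\eps\otimes1.
\end{equation}
\end{cosa}

\begin{cosa}\label{contraction}
In a symmetric monoidal category with unit $\CO$, the \emph{contraction} of a
pairing $e\colon P\otimes B\to Q$ with a section $s\colon\CO\to P\otimes M$ is
the composite
\[
\ctr es\colon B\xto{\,s\otimes1\,}P\otimes M\otimes B\iso
P\otimes B\otimes M\xto{\,e\otimes1\,}Q\otimes M,
\]
the middle arrow being the symmetry. If $B=\CO$ and $e=1_P$, then
$\ctr{1_P}{s}=s$. Since the symmetry is natural, contraction is natural in
$M$, and
\begin{equation}\label{slide}
\ctr{k\circ e\circ(a\otimes b)}{s}
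=(k\otimes1)\circ\ctr{e}{(a\otimes1)\circ s}\circ b
\end{equation}
whenever the left side is defined. Since $\delta^*$ is strong symmetric
monoidal,
\begin{equation}\label{pull}
\delta^*\ctr es=\ctr{\delta^*e}{\delta^*s}.
\end{equation}
\end{cosa}

\begin{cosa}\label{duals}
Let $\ev\colon\sHom(B,C)\otimes B\to C$ be the evaluation map. For
$E\in\D(X)$ put $E':=\sHom(E,\OX)$. For an $\OX$-module $M$, let $M^\vee$ be
its underived dual.

The triangulated structure of $(-)'$ gives functorial isomorphisms
\[
\theta_n(E)\colon E'[-n]\iso(E[n])'\qquad(n\in\mathbb Z).
\]
On Hom-complexes, $\theta_n$ is multiplication by $(-1)^{pn+n(n-1)/2}$ in
degree $p$ \cite[(1.3.8)]{C}.

Fix $d\ge0$. If $H^iE=0$ for $i<-d$, there is a truncation map
$H^{-d}E\to E[-d]$. Its dual gives the second arrow in the composite
\begin{equation}\label{hE}
h_E\colon H^d(E')=H^0(E'[d])\xto{\,H^0\theta_{-d}(E)\,}
H^0\big((E[-d])'\big)\lto(H^{-d}E)^\vee,
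\end{equation}
which is functorial in such $E$.
\end{cosa}

\section{Verdier's isomorphism}

We recall the construction in the form given in
\cite[\S\S3.1, 3.2, 3.4]{LN}, and express its inverse as a contraction.

\begin{cosa}\label{regular}
Let $\delta\colon X\to Y$ be a regular closed immersion of noetherian schemes,
of codimension $d$ and with ideal $I$. It is proper and has finite
tor-dimension. Put
\[
A:=\delta_*\OX,\qquad D:=\delta^!\OY,\qquad
\Lambda:={\textstyle\bigwedge^d}(I/I^2),\qquad\omega:=\Lambda[d].
\]
Write $t:=t_{\OY}$, and let $e$ be the pairing
\[
e\colon\delta_*D\otimes A\xto{\ m\ }\delta_*D\xto{\ t\ }\OY.
\]

The duality isomorphism $\zeta\colon\delta_*D\iso\sHom(A,\OY)$ is the one
representing the bijections, for $G\in\Dqc(Y)$,
\[
\Hom(G,\delta_*D)\cong\Hom(\delta^*G,D)\cong\Hom(\delta_*\delta^*G,\OY)
\cong\Hom(G\otimes A,\OY).
\]
The first two are adjunctions, and the third is composition with
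$m\circ(\eta\otimes1)$. Following the identity map of $\delta_*D$ through
them, we find
\begin{equation}\label{zeta}
\ev\circ(\zeta\otimes1)=t\circ\delta_*\eps_D\circ m\circ(\eta\otimes1)=e,
\end{equation}
because $m$ is natural and $\delta_*\eps_D\circ\eta=1$. Let
\[
\rho\colon\delta^*\delta_*D\xto{\,\delta^*\zeta\,}\delta^*\sHom(A,\OY)
\lto(\delta^*A)'
\]
be the composite of $\delta^*\zeta$ with the canonical map, which corresponds
to $\delta^*\ev$ under tensor-hom adjunction \cite[3.5.6(a)]{L1}. As $A$ is
perfect, $\rho$ is an isomorphism. By \eqref{zeta},
\begin{equation}\label{rho}
\ev\circ(\rho\otimes1)=\delta^*e.
\end{equation}

Locally $A$ is resolved by a Koszul complex of length $d$. This has two
familiar consequences. First, the cohomology of $\delta_*D\cong\sHom(A,\OY)$,
and so that of $D$, lies in degree $d$. Hence $H^i\delta^*\delta_*D=0$ for
$i>d$, and $H^d\eps_D$ is an isomorphism. Second, $H^i\delta^*A=0$ for $i<-d$,
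and multiplication in the algebra $\bigoplus_nH^{-n}\delta^*A$ turns
$I/I^2\cong H^{-1}\delta^*A$ into an isomorphism
\[
\lambda\colon\Lambda\iso H^{-d}\delta^*A.
\]
(We normalize $\lambda$ as in \cite[(3.2.1), (3.2.2)]{LN}, but what follows is
valid for any isomorphism $\lambda$.) Truncation gives a map
\[
\iota\colon\omega\xto{\,\lambda[d]\,}(H^{-d}\delta^*A)[d]\lto\delta^*A,
\qquad H^{-d}\iota=\lambda.
\]

The \emph{fundamental local isomorphism} $D\iso\Lambda^\vee[-d]=\Lambda'[-d]$
is given on $H^d$ by
$\lambda^\vee\circ h_{\delta^*A}\circ H^d\rho\circ(H^d\eps_D)^{-1}$. Following
it by $\theta_d(\Lambda)$, we get an isomorphism $\gamma$ and a pairing $g$:
\[
\gamma\colon D\iso\omega',\qquad
g:=\ev\circ(\gamma\otimes1)\colon D\otimes\omega\to\OX.
\]
\end{cosa}

The next lemma relates the two pairings. It is the only place where signs
need attention.

\begin{lem}\label{pairing}
As maps from $\delta^*\delta_*D\otimes\omega$ to $\OX$,
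\[
g\circ(\eps_D\otimes1)=\delta^*e\circ(1\otimes\iota).
\]
\end{lem}

\begin{proof}
By \eqref{rho} and tensor-hom adjunction, the assertion is that
$\gamma\circ\eps_D=\iota'\circ\rho$. These maps go from a complex with no
cohomology above degree $d$ to one with cohomology only in degree $d$. So it
suffices to compare them on $H^d$. The definition of $\gamma$, and the
functoriality of \eqref{hE} applied to $\iota$, give
\begin{align*}
H^d(\gamma\circ\eps_D)
&=H^d\theta_d(\Lambda)\circ\lambda^\vee\circ h_{\delta^*A}\circ H^d\rho\\
&=H^d\theta_d(\Lambda)\circ h_\omega\circ H^d(\iota'\circ\rho).
\end{align*}
Since $\Lambda$ is invertible, $\omega'$ is represented by the Hom-complex
having the single term $\Lambda^\vee$ in degree $d$. By \S\ref{duals}, the
maps $H^d\theta_d(\Lambda)$ and $h_\omega$ act on $\Lambda^\vee$ by
$(-1)^{d^2+d(d-1)/2}$ and $(-1)^{d(d+1)/2}$ respectively. Their product is
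$(-1)^{2d^2}=1$.
\end{proof}

\begin{cosa}\label{verdier}
Now let $f\colon X\to Z$ be an essentially smooth $\sE$-map of relative
dimension $d$. Consider its diagonal and the fiber square
\[
\begin{CD}
X@>\delta>>Y:=X\times_ZX@>p_2>>X\\
@. @Vp_1VV @VVfV\\
@. X@>>f>Z.
\end{CD}
\]
The closed immersion $\delta$ is regular of codimension $d$
\cite[\S16.10]{EGA}, and $I/I^2=\Omega_f$. So \S\ref{regular} applies, with
$\omega=\Omega_f^d[d]$.

Put $L:=f^!\OZ$ and $N:=p_2^*L$. Identify $\delta^*N$ with $L$ by means of
$p_2\delta=\id_X$. Pseudofunctoriality of $(-)^!$, and the base-change
isomorphism $\beta\colon N\iso p_1^!\OX$, give an isomorphism
\begin{equation}\label{u}
u\colon\OX=(p_1\delta)^!\OX\iso\delta^!p_1^!\OX
\xto{\,\delta^!\beta^{-1}\,}\delta^!N.
\end{equation}
Let $\vartheta:=u^{-1}\circ\chi_\delta(N)\colon D\otimes L\iso\OX$. Let
$\kappa\colon\omega'\otimes L\to\sHom(\omega,L)$ be the map for which
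$\ev\circ(\kappa\otimes1)$ is
\[
\omega'\otimes L\otimes\omega\iso\omega'\otimes\omega\otimes L
\xto{\,\ev\otimes1\,}L.
\]
Because $\omega$ is a shifted invertible sheaf, every arrow in the chain
\[
L\xot{\ \ev\ }\sHom(\omega,L)\otimes\omega
\xot{\,\kappa\otimes1\,}\omega'\otimes L\otimes\omega
\xot{\,\gamma\otimes1\otimes1\,}D\otimes L\otimes\omega
\xto{\,\vartheta\otimes1\,}\omega
\]
is an isomorphism. Let $v\colon L\iso\omega$ be the composite
\cite[(3.1.7)]{LN}. For any $F\in\Dqc(Z)$, \emph{Verdier's isomorphism} is
defined \cite[(3.4.1)]{LN} as
\begin{equation}\label{vF}
v_f(F):=(v\otimes1)\circ\chi_f(F)^{-1}\colon f^!F\iso\omega\otimes f^*F.
\end{equation}

Read the chain from right to left. The definition of $\kappa$, followed by
\eqref{slide}, gives
\begin{equation}\label{vinverse}
v^{-1}=\ctr{\ev}{(\gamma\otimes1)\circ\vartheta^{-1}}
=\ctr{g}{\vartheta^{-1}}.
\end{equation}
\end{cosa}

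\section{The fundamental class}

\begin{cosa}\label{class}
Keep the notation of \S\ref{verdier}. Let $\mu_1\colon A\to p_1^!\OX$
correspond to $\OX\iso\delta^!p_1^!\OX$ under the adjunction between
$\delta_*$ and $\delta^!$. The \emph{fundamental class} of $f$, evaluated at
$\OZ$, is the map
\[
\fc:=\delta^*(\beta^{-1}\circ\mu_1)\colon\delta^*A\lto\delta^*N=L
\]
\cite[Definition~4.2]{LN}. By \eqref{u} and naturality of the counit,
$\beta^{-1}\circ\mu_1=t_N\circ\delta_*u$.

Since $L\cong\omega$ has no cohomology below degree $-d$, one can form the
composite
\[
c\colon\omega\xto{\,\lambda[d]\,}(H^{-d}\delta^*A)[d]
\xto{\,(H^{-d}\fc)[d]\,}(H^{-d}L)[d]\lto L.
\]
For any $F\in\Dqc(Z)$, the \emph{fundamental class map} is defined
\cite[\S4.4]{LN} as
\begin{equation}\label{cF}
c_f(F):=\chi_f(F)\circ(c\otimes1)\colon\omega\otimes f^*F\lto f^!F.
\end{equation}
Truncation being functorial, $c=\fc\circ\iota$. Thus
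\begin{equation}\label{c}
c=\delta^*(t_N\circ\delta_*u)\circ\iota.
\end{equation}
\end{cosa}

We have to compare \eqref{c} with \eqref{vinverse}. For this, the origin of
$N$ and $u$ is irrelevant.

\begin{prop}\label{key}
Let $\delta\colon X\to Y$ be any regular closed immersion as in
\textup{\S\ref{regular}}. Let $N\in\Dqc(Y)$, let $u\colon\OX\to\delta^!N$ be
any map, and put
\[
s:=\chi_\delta(N)^{-1}\circ u\colon\OX\lto D\otimes\delta^*N.
\]
Then, as maps from $\omega$ to $\delta^*N$,
\[
\delta^*(t_N\circ\delta_*u)\circ\iota=\ctr gs.
\]
\end{prop}

\begin{proof}
Since $\pi\colon\delta_*D\otimes N\to\delta_*(D\otimes\delta^*N)$ is an
isomorphism, there is a unique $\tilde s\colon\OY\to\delta_*D\otimes N$ with
$(\pi\circ\tilde s)^\dagger=s$. By \eqref{adjoints}, this equation says that
\begin{equation}\label{lift}
(\eps_D\otimes1)\circ\delta^*\tilde s=s.
\end{equation}

Contract $\tilde s$ with the product $m\colon\delta_*D\otimes A\to\delta_*D$.
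We claim that
\begin{equation}\label{push}
\pi\circ\ctr m{\tilde s}=\delta_*s\colon A\lto\delta_*(D\otimes\delta^*N).
\end{equation}
Indeed, the two sides have the same adjoint:
\begin{align*}
\big(\pi\circ\ctr m{\tilde s}\big)^\dagger
&=(\eps_D\otimes1)\circ\ctr{\delta^*m}{\delta^*\tilde s}
&&\text{by \eqref{adjoints}, \eqref{pull}}\\
&=\ctr{\eps_D\otimes\eps_{\OX}}{\delta^*\tilde s}
&&\text{by \eqref{slide}, \eqref{adjoints}}\\
&=\ctr{1_D}{s}\circ\eps_{\OX}
&&\text{by \eqref{slide}, \eqref{lift}}\\
&=s\circ\eps_{\OX}=(\delta_*s)^\dagger.
\end{align*}

Now $u=\chi_\delta(N)\circ s$. So \eqref{push}, \eqref{chi} and \eqref{slide}
give, in turn,
\[
t_N\circ\delta_*u
=t_N\circ\delta_*\chi_\delta(N)\circ\pi\circ\ctr m{\tilde s}
=(t\otimes1)\circ\ctr m{\tilde s}
=\ctr e{\tilde s}.
\]
Apply $\delta^*$ and compose with $\iota$:
\begin{align*}
\delta^*(t_N\circ\delta_*u)\circ\iota
&=\ctr{\delta^*e\circ(1\otimes\iota)}{\delta^*\tilde s}
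&&\text{by \eqref{pull}, \eqref{slide}}\\
&=\ctr{g\circ(\eps_D\otimes1)}{\delta^*\tilde s}
&&\text{by Lemma~\ref{pairing}}\\
&=\ctr gs
&&\text{by \eqref{slide}, \eqref{lift}.}\qedhere
\end{align*}
\end{proof}

\begin{thm}[Lipman--Neeman]\label{main}
Let $f\colon X\to Z$ be an essentially smooth $\sE$-map of relative dimension
$d$. For every $F\in\Dqc(Z)$, the maps
\[
c_f(F)\colon\Omega^d_f[d]\otimes f^*F\to f^!F\quad\text{and}\quad
v_f(F)\colon f^!F\to\Omega^d_f[d]\otimes f^*F
\]
are mutually inverse isomorphisms.
\end{thm}

\begin{proof}
Apply Proposition~\ref{key} to the $\delta$, $N$ and $u$ of \S\ref{verdier}.
Then $s=\vartheta^{-1}$, so \eqref{c} and \eqref{vinverse} give
\[
c=\ctr g{\vartheta^{-1}}=v^{-1}.
\]
Hence, by \eqref{cF} and \eqref{vF},
\[
c_f(F)=\chi_f(F)\circ(v^{-1}\otimes1)=v_f(F)^{-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{AJL2}

\bibitem[AJL1]{AJL1} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and
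J. Lipman, \emph{Bivariance, Grothendieck duality and Hochschild homology I:
Construction of a bivariant theory}, Asian J. Math. \textbf{15} (2011);
arXiv:1005.4328.

\bibitem[AJL2]{AJL2} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and
J. Lipman, \emph{Bivariance, Grothendieck duality and Hochschild homology, II:
The fundamental class of a flat scheme-map}, Adv. Math. \textbf{257} (2014),
365--461.

\bibitem[CH]{CH} B. Calm\`es and J. Hornbostel, \emph{Tensor-triangulated
categories and dualities}, Theory Appl. Categ. \textbf{22} (2009);
arXiv:0806.0569.

\bibitem[C]{C} B. Conrad, \emph{Grothendieck Duality and Base Change}, Lecture
Notes in Math. \textbf{1750}, Springer, 2000.

\bibitem[FHM]{FHM} H. Fausk, P. Hu and J. P. May, \emph{Isomorphisms between
left and right adjoints}, Theory Appl. Categ. \textbf{11} (2003), 107--131.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de
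g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES
\textbf{32} (1967).

\bibitem[RD]{RD} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in
Math. \textbf{20}, Springer, 1966.

\bibitem[L1]{L1} J. Lipman, \emph{Notes on derived functors and Grothendieck
duality}, in: Foundations of Grothendieck Duality for Diagrams of Schemes,
Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[L2]{L2} J. Lipman, \emph{Grothendieck Duality theories---abstract and
concrete, I: pseudo-coherent finite maps}, arXiv:1908.09372.

\bibitem[LN]{LN} J. Lipman and A. Neeman, \emph{On the fundamental class of an
essentially smooth scheme-map}, Algebr. Geom. \textbf{5} (2018), 131--159;
arXiv:1501.00954. (Numbering follows the arXiv text.)

\bibitem[Nk]{Nk} S. Nayak, \emph{Compactification for essentially finite-type
maps}, Adv. Math. \textbf{222} (2009), 527--546.

\bibitem[NS]{NS} S. Nayak and P. Sastry, \emph{Grothendieck Duality and
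Transitivity II: Traces and residues via Verdier's isomorphism},
arXiv:1903.01783.

\bibitem[N1]{N1} A. Neeman, \emph{An improvement on the base-change theorem
and the functor $f^!$}, Bull. Iranian Math. Soc. \textbf{49} (2023);
arXiv:1406.7599.

\bibitem[N2]{N2} A. Neeman, \emph{The relation between Grothendieck duality
and Hochschild homology}, in: $K$-Theory (Mumbai, 2016), Hindustan Book
Agency, 2018; arXiv:1706.06662.

\bibitem[V]{V} J.-L. Verdier, \emph{Base change for twisted inverse image of
coherent sheaves}, in: Algebraic Geometry (Bombay, 1968), Oxford Univ. Press,
1969, 393--408.

\end{thebibliography}

\end{document}
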